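# Coarse Ricci curvature and entropy decay of local quantum channels without detailed balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that positive coarse Ricci curvature implies a modified logarithmic Sobolev inequality, with a constant independent of the system size, for local quantum dynamics without detailed balance. The result covers all finite-range Lindbladians on subsets of $\mathbb Z^d$ whose local terms contain depolarizing noise of a fixed, arbitrarily small strength. The curvature assumption is the complete Lipschitz estimate for the quantum Ornstein distance. Nothing is assumed about the stationary state, and the interactions need not be weak compared with the noise. The main step upgrades Lipschitz contraction to a Harnack inequality in the completely positive order.

## 1. Introduction

On a Riemannian manifold, a positive lower bound on the Ricci curvature makes the heat flow contract both the Wasserstein distance and the relative entropy. Ollivier [1] took the first property as the definition of curvature for Markov chains. Peres and Tetali conjectured that it still implies the second (see [2]). This is false in general [3]. It holds under an additional sectional curvature condition [4], and versions of it hold for Glauber dynamics of Gibbs measures [5, 6], in the tradition of Stroock and Zegarliński [7].

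Gao and Rouzé [8] introduced the coarse Ricci curvature of quantum channels. They derived Poincaré and transportation inequalities from it, and pointed to entropic convergence as an open problem. Lipschitz and Wasserstein contraction are by now standard tools for proving rapid mixing [9, 10, 11]. Size-independent entropy decay is harder. It was recently proved for non-commuting Gibbs samplers in one dimension and at high temperature [12, 13], using detailed balance and the explicit form of the Gibbs state. The bounds of [14, 15] dispense with detailed balance, but they lose a factor $\log\|\sigma^{-1}\|$, which is at least proportional to the number of sites. This paper removes that loss for noisy local dynamics of positive curvature.

Let $V\subset\mathbb Z^d$ be finite, with a qudit $\mathbb C^q$ at each site. Channels act on states, and $\dagger$ denotes the action on observables. Let $\tau_S$ be the channel that replaces the qudits in $S$ by maximally mixed ones. Let $\mathcal E$ be a family of sets of diameter at most $R$ covering $V$. For each $A\in\mathcal E$, let $\Phi_A$ be a channel on $A$ with
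$$\Phi_A\ge_{\rm cp}p\,\tau_A ,\qquad p>0. \tag{1.1}$$
We consider
$$\mathcal L=\sum_{A\in\mathcal E}(\Phi_A-\mathrm{id}),\qquad \mathcal P=\frac1{|\mathcal E|}\sum_{A\in\mathcal E}\Phi_A ,$$
and denote their stationary state by $\sigma$. Every finite-range Lindbladian, Hamiltonian terms included, takes this form after adding arbitrarily weak noise and rescaling time (Section 6).

For a self-adjoint $x$ on the system and a finite-dimensional reference, put
$$L_v(x)=\min\{\|x-y\|: y=y^*\text{ acts trivially on }v\},\qquad L(x)=\max_{v\in V}L_v(x).$$
This is the semi-norm dual to the quantum Ornstein distance [16]. We say that $\mathcal L$ has *complete coarse Ricci curvature* at least $\kappa$ if, for every reference and every such $x$,
$$L(e^{t\mathcal L^\dagger}x)\le e^{-\kappa t}L(x),\qquad t\ge0. \tag{1.2}$$
This holds in particular when $\mathcal P$ satisfies the $\kappa/|\mathcal E|$-complete Lipschitz estimate of [8].

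**Theorem 1.1.** *Assume (1.1), and (1.2) with $\kappa>0$. There is $\alpha=\alpha(d,q,R,p,\kappa)>0$ such that every state $\rho$ satisfies*

(i) $\displaystyle \alpha\, D(\rho\|\sigma)\le\sum_{v\in V}\big[D(\rho\|\sigma)-D(\rho_{v^c}\|\sigma_{v^c})\big]$;

(ii) $D(\mathcal P\rho\|\sigma)\le(1-\alpha/|\mathcal E|)\,D(\rho\|\sigma)$;

(iii) $D(e^{t\mathcal L}\rho\|\sigma)\le e^{-\alpha t}D(\rho\|\sigma)$ *for all $t\ge0$.*

A graph of polynomial growth is a subgraph of $\mathbb Z^d$ with diagonal edges, where $d$ depends only on the growth rate [17]. So the theorem applies to all such graphs, and in particular to tori. We make no attempt to optimize $\alpha$, and its dependence on $p$ cannot be removed (Section 6.3). The usual Gibbs samplers do not satisfy (1.1), so the theorem complements [12, 13].

Let us describe the idea. Curvature says that a local perturbation is forgotten up to a small additive error. We show that the error is in fact multiplicative, in the completely positive order. A classical analogue is Alexander's passage from weak mixing to ratio weak mixing [18]. A multiplicative error allows a Doeblin splitting of the evolution in a large box, into a likely branch that erases its input and an unlikely branch that does not. This plays the role that disagreement and information percolation [19] play classically. It gives a dilation of $\sigma$ over a product state, in which the old ancillas have little influence on any observable. The logarithmic Sobolev inequality of the product state then passes to $\sigma$.

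Section 2 collects preliminaries. Section 3 proves the Harnack inequality, Section 4 the logarithmic Sobolev inequality, and Section 5 the main theorem. Section 6 contains examples.

## 2. Preliminary

### 2.1. Completely positive order

Distances are in $\ell^\infty$, and $R\ge1$ is an integer. We write $S^{+r}$ for the set of sites within distance $r$ of $S$, and $B(v,r)=\{v\}^{+r}$. Put $\partial_v=\mathrm{id}-\tau_v$ and $\partial_S=\prod_{v\in S}\partial_v$. All inequalities between maps are in the completely positive order. Constants never depend on $V$.

Comparing Choi matrices shows that every channel $\Gamma$ on $S$ satisfies $\Gamma\le q^{2|S|}\tau_S$. Hence, with $b=q^{2(R+1)^d}/p$,
$$\Gamma\le b\,\Phi_A\quad\text{for every channel $\Gamma$ on }A. \tag{2.1}$$

Suppose a product of gates $\Phi_A$ touches exactly the sites of $O$. Applying (1.1) to the last gate at each site gives
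$$\text{product}\ \ge\ p^{|O|}\tau_O . \tag{2.2}$$
In particular $\sigma$ is unique, faithful and attracts every state.

We use Wittstock's theorem [20] in the following form. If $\Xi$ preserves Hermiticity and $\|\Xi\|_\diamond\le\varepsilon$, then $\pm\Xi\le\varepsilon\Gamma$ for some channel $\Gamma$.

### 2.2. Graphical construction

Attach to each $A\in\mathcal E$ a Poisson process of rate one, whose points we call *marks*. Let $\mathcal C$ be the time-ordered product of the corresponding gates $\Phi_A$. Over a time interval of length $t$ we have $\mathbb E\,\mathcal C=e^{t\mathcal L}$.

**Lemma 2.1.** *Consider a circuit and a time interval $I$ of length at least one. Suppose that during $I$ the marks on $A$ are Poisson, and every other gate touching $A$ is some $\Phi_{A'}$ or $\tau_v$. Then inserting any channel on $A$ at a time in $I$ increases the averaged circuit by at most a factor $b_1=b_1(d,q,R,p)$.*

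*Proof.* The inserted channel is at most $b\prod_{v\in A}\tau_v$. If $A$ has a mark in $I$, each $\tau_v$ can be moved along its wire until it meets a gate in $I$. By (2.1), that gate absorbs it at a cost of at most $b$.

If $A$ has no mark in $I$, add one at a uniform time, at cost $b$, since $\mathrm{id}\le b\Phi_A$. Exactly one mark is at least as likely as none, so this reduces to the first case. We may take $b_1=(1+b)b^{1+(R+1)^d}$. ∎

A *chain* is a time-ordered sequence of marks in which consecutive supports intersect. It starts *from* $S$ if its first support meets $S$. Let $\Delta$ bound the number of sets in $\mathcal E$ meeting a given one. Fix an integer $k_0\ge e^2b_1\Delta$ and put $\nu=k_0R$.

In an interval of integer length $\ell$, call a chain *fast* if it has $k_0\ell$ marks. A chain from $S$ with at most that many marks stays in $S^{+\nu\ell}$.

**Lemma 2.2.** *If the marks contained in $S^{+\nu\ell}$ are Poisson, then*
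$$\mathbb E\big[\mathbf 1\{\text{there is a fast chain from }S\}\,\mathcal C\big]\le|S|e^{-\ell}\,\mathbb E\,\mathcal C .$$

*Proof.* Bound the indicator by the number of fast chains, and put $k=k_0\ell$. By the multivariate Mecke formula [21], the expectation becomes an integral of averaged circuits with $k$ inserted marks. There are at most $|S|\Delta^k$ choices of supports, and the ordered times have volume $\ell^k/k!$. Lemma 2.1 gives the factor $|S|(b_1\Delta\ell)^k/k!\le|S|e^{-k}$. ∎

For $W\subset V$, call a mark *inner* if its support lies in $W$, and *outer* otherwise. A *$W$-evolution* is the average of $\mathcal C$ over Poisson inner marks, with an arbitrary fixed finite set of outer marks.

The *cone* of $W$ consists of the outer marks that lie on a chain of outer marks from $W$. The remaining outer marks can be moved to the beginning. So a $W$-evolution factors as
$$P=\Lambda\circ\Theta, \tag{2.3}$$
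where $\Theta$ does not act on $W$, and $\Lambda$ is the $W$-evolution that retains only the cone. If the duration is $\ell$ and no fast chain of outer marks starts from $W$, then $\Lambda$ acts inside $W^{+\nu\ell}$.

### 2.3. Product states

The next lemma is a form of the logarithmic Sobolev inequality for product states [22, 23]. We include a proof because we need it for non-positive $y$. The last step is a tensor-power argument, as in [12].

**Lemma 2.3.** *Let $\vartheta=\bigotimes_i\vartheta_i$ be a finite product of states with $\vartheta_i\ge\lambda1$, and let $E_i$ be the partial expectation in $\vartheta_i$. If $\operatorname{Tr}(\vartheta y^*y)=1$, then*
$$D(y\vartheta y^*\|\vartheta)\le4\log(2\lambda^{-5/4})\sum_i\operatorname{Tr}\big(\vartheta\,|y-E_iy|^2\big).$$

*Proof.* On Hilbert–Schmidt space, let $\Pi_i$ project the $i$-th factor onto $\vartheta_i^{1/2}$. Put $N=\sum_i(1-\Pi_i)$ and $r=\lambda^{5/4}/2$. We claim that $\|\vartheta^{-1/4}r^N\xi\|_4\le\|\xi\|_2$ for all $\xi$, and argue by induction on the number of factors.

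Write $\xi=\vartheta_1^{1/2}\otimes\xi_0+\sum_ke_k\otimes\xi_k$, where the $e_k$ are orthonormal and orthogonal to $\vartheta_1^{1/2}$. There are at most $\lambda^{-2}$ of them. Then $\vartheta^{-1/4}r^N\xi$ splits into two corresponding parts, and by induction their Schatten 4-norms satisfy
$$s\le\|\xi_0\|_2,\qquad t\le\tfrac12\Big(\sum_k\|\xi_k\|_2^2\Big)^{1/2}.$$
In the fourth power of the 4-norm, the terms linear in the second part vanish, because $\operatorname{Tr}(\vartheta_1^{1/2}e_k)=0$. Hölder's inequality bounds what remains by
$$s^4+6s^2t^2+4st^3+t^4\le(s^2+4t^2)^2\le\|\xi\|_2^4 .$$
This proves the claim.

Relative entropy is at most the sandwiched Rényi divergence of order two [24]. So every unit vector $\xi$ satisfies
$$D(\xi\xi^*\|\vartheta)\le4\log\|\vartheta^{-1/4}\xi\|_4\le4\log\|r^{-N}\xi\|_2 .$$
Take $\xi=y\vartheta^{1/2}$. Apply this bound to the normalized projection of $\xi^{\otimes n}$ onto $\{N\le n(\langle\xi,N\xi\rangle+\eta)\}$. By the law of large numbers and Fannes' inequality, the projection changes the relative entropy by $o(n)$. Divide by $n$, and let $n\to\infty$ and then $\eta\to0$. ∎

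## 3. From curvature to Harnack inequality

### 3.1. Local forgetting

**Definition 3.1.** The dynamics *forgets locally* if there are $C_0,\kappa_0>0$ such that every $W$-evolution $P$ of duration $t$ and every $v\in W$ satisfy
$$\|P\partial_v\|_\diamond\le C_0\big(e^{-\kappa_0t}+e^{-\kappa_0\operatorname{dist}(v,V\setminus W)}\big).$$

Curvature enters only through the next proposition. Theorem 1.1 therefore also holds under local forgetting, with $\alpha$ depending on $C_0,\kappa_0$ instead of $\kappa$.

**Proposition 3.2.** *Under (1.1) and (1.2), the dynamics forgets locally, with constants depending only on $d,q,R,p,\kappa$.*

*Proof.* By duality, $L_v(x)$ is the maximum of $\operatorname{Tr}(xX)$ over self-adjoint $X$ with $\operatorname{Tr}_vX=0$ and $\|X\|_1\le1$. Let $\mathcal L_W=\sum_{A\subset W}(\Phi_A-\mathrm{id})$.

*Claim.* There are $r\ge R$ and $\eta\in(0,1]$ with the following property. Suppose that $B(v,r)\subset W$, that $L_v(x)=1$ with maximizer $X$, and that $L_w(x)\le1+\eta$ on $B(v,r)$. Then $\operatorname{Tr}(x\,\mathcal L_WX)\le-\kappa/4$.

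For a channel $\Gamma$ not touching $v$, put $\lambda(\Gamma)=1-\operatorname{Tr}(x\,\Gamma X)$, which is nonnegative. If $\Gamma$ acts on $A\not\ni v$, then (2.1) writes $\Phi_A$ as a mixture of channels in which $\Gamma$ has weight $1/b$. Hence $\lambda(\Gamma)\le b\lambda(\Phi_A)$.

Since $\|x-\tau_Ax\|\le2\sum_{w\in A}L_w(x)$, the terms with $A\ni v$ contribute at most a constant $C_1$ to $\operatorname{Tr}(x\mathcal L_WX)$. Every other term contributes $-\lambda(\Phi_A)$. So we may assume that
$$\sum_{v\notin A\subset W}\lambda(\Phi_A)\le C_1+\kappa .$$

Each $A$ crosses the boundary of at most one of the balls $B(v,jR)$, $j\ge1$. If $r$ is large, there is therefore a ball $I=B(v,jR)\subset B(v,r-R)$ whose crossing sets have $\sum\lambda(\Phi_A)\le\kappa/(4b)$.

Now move the qudits outside $I$ into the reference, and put fresh maximally mixed qudits in their place. This turns $x,X$ into $x',X'$, where $x'$ acts trivially on the fresh qudits. Thus $L(x')\le1+\eta$. In $\operatorname{Tr}(x'\mathcal LX')$:

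- sets inside $I$ contribute as before;
- sets disjoint from $I$ contribute nothing;
- a crossing set $A$ contributes $-\lambda(\Gamma)\ge-b\lambda(\Phi_A)$, for some channel $\Gamma$ on $A\cap I$.

Consequently,
$$\operatorname{Tr}(x\mathcal L_WX)\le\operatorname{Tr}(x'\mathcal LX')+\kappa/4 .$$

Since $x'$ is supported on $I$ and the reference, and $\|x'-\tau_Ix'\|\le4|I|$, we have $\|(\mathcal L^\dagger)^2x'\|\le C_r$. By (1.2),
$$1+h\operatorname{Tr}(x'\mathcal LX')-C_rh^2\le\operatorname{Tr}(x'e^{h\mathcal L}X')\le(1+\eta)e^{-\kappa h}.$$
Taking $h$ small and $\eta=h^2$ gives $\operatorname{Tr}(x'\mathcal LX')\le-\kappa/2$. This proves the claim.

Let $x$ be self-adjoint with $\|x\|\le1$, and let $x_s$ be its pull-back through the last $s$ units of time of $P$. Define $\theta$ by $e^{\theta r}=1+\eta$, and put
$$\varphi_w(s)=e^{-\kappa s/8}+e^{\theta(r-\operatorname{dist}(w,V\setminus W))},\qquad m(s)=\max_w\frac{L_w(x_s)}{\varphi_w(s)} .$$
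Then $m(0)\le1$, and the ratio is always at most one at sites within distance $r$ of $V\setminus W$. Outer gates do not touch the other sites, so they do not increase $L_w$ there.

Suppose $m(s)>1$. Every maximizing site $v$ then has $B(v,r)\subset W$, and $\varphi_w\le(1+\eta)\varphi_v$ on this ball. By the claim, the right derivative of $L_v(x_s)$ is at most $-\frac\kappa4L_v(x_s)$, whereas $\varphi_v'\ge-\frac\kappa8\varphi_v$. So $m$ has negative right derivative whenever it exceeds one.

It follows that $m\le1$, and thus $\|\partial_vP^\dagger x\|\le2\varphi_v(t)$. The reference was arbitrary, so this bounds the diamond norm. ∎

### 3.2. Harnack inequality

**Theorem 3.3.** *Assume (1.1) and local forgetting. There are $\gamma,t_0>0$ such that, for every $W$-evolution $P$ of integer duration $t\ge t_0$ and every $v$ with $B(v,4\nu t)\subset W$,*
$$-e^{-\gamma t}P\le P\partial_v\le e^{-\gamma t}P .$$

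*Proof.* Fix an input state $\rho$ on the system and a reference, and a positive definite observable $F$ at time $t$. Let $\rho_s$ be the state at time $s$, and let $F_s$ be the pull-back of $F$ to time $s$. Normalize $F$ so that $\operatorname{Tr}(\rho_sF_s)=1$. It suffices to prove $|\operatorname{Tr}(F_0\partial_v\rho)|\le e^{-\gamma t}$.

All sets below lie in $B(v,3\nu t)$, so they have at most $N=(6\nu t+1)^d$ sites. Say that a state $\omega$ *agrees with $\rho_s$ off $S$* if $\operatorname{Tr}_S\omega=\operatorname{Tr}_S\rho_s$. Let $M_s(S)$ be the supremum of $\operatorname{Tr}(\omega F_s)$ over such states.

Any such $\omega$ satisfies $\omega\le q^{2|S|}\tau_S\rho_s$. For $s\ge1$, Lemma 2.1 gives $\tau_Z\rho_s\le b_1^{|Z|}\rho_s$. With $b_2=q^2b_1$, we get
$$1\le M_s(S)\le b_2^{|S|},\qquad s\ge1. \tag{3.1}$$

*Step 1: distant perturbations are forgotten independently.* Call $U$ *separated* if its points are more than $4\nu\ell$ apart. Let $\Lambda$ be a $Z$-evolution of duration $\ell$, with $U^{+2\nu\ell}\subset Z$. We claim that
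$$\|\Lambda\partial_U\|_\diamond\le\varepsilon_\ell^{|U|},\qquad\varepsilon_\ell=2C_0e^{-\kappa_0\ell}+2(2\nu\ell+1)^de^{-\ell}. \tag{3.2}$$

Condition on the marks not contained in any of the balls $B(u,\nu\ell)$, $u\in U$. Call $u$ good if no fast chain of these marks starts from its ball. These events are independent. By Lemma 2.2, each fails with probability at most $(2\nu\ell+1)^de^{-\ell}$.

The cones of the good balls are disjoint. As in (2.3), the conditioned evolution is $(\bigotimes_{u\text{ good}}\Lambda_u)\circ\Theta$, where $\Theta$ does not touch the good balls. A good point contributes $\|\Lambda_u\partial_u\|_\diamond\le2C_0e^{-\kappa_0\ell}$, and any other point contributes at most $2$. Averaging gives (3.2).

*Step 2: localization.* Consider an interval $[s,s+\ell]$, and put $S'=S^{+2\nu\ell}$ and $S''=S^{+3\nu\ell}$. Let $G$ be the event that no fast chain of marks outer to $S'$ starts from $S'$. Let $\hat F$ be the pull-back of $F_{s+\ell}$ to time $s$, averaged over the event $G$ only. By Lemma 2.2,
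$$0\le\hat F\le F_s,\qquad F_s-\hat F\le Ne^{-\ell}F_s. \tag{3.3}$$
We claim that, for separated $U\subset S$ and $\omega$ agreeing with $\rho_s$ off $S$,
$$|\operatorname{Tr}(\hat F\,\partial_U\omega)|\le\varepsilon_\ell^{|U|}\,M_{s+\ell}(S''). \tag{3.4}$$

Condition on the marks outer to $S'$, and write the evolution as $\Lambda\Theta$ as in (2.3). On $G$, the channel $\Lambda$ acts inside $S''$. By (3.2) and Wittstock's theorem, $\pm\Lambda\partial_U\le\varepsilon_\ell^{|U|}\Gamma$ for a channel $\Gamma$ on $S''$, which we choose measurably.

The states $\Gamma\Theta\omega$ and $\Lambda\Theta\rho_s$ agree off $S''$. Hence the state
$$\mathbb E\big[\mathbf 1_G\,\Gamma\Theta\omega+\mathbf 1_{G^c}\,\Lambda\Theta\rho_s\big]$$
agrees with $\rho_{s+\ell}$ off $S''$. Since $\Theta$ commutes with $\partial_U$, this proves (3.4).

*Step 3: a Hölder inequality.* Choose $\ell=O(\log t)$ so that $N\varepsilon_\ell\le\frac12$ and $Ne^{-\ell}\le\frac12$. Choose an integer $J=O(\log^dt)$ with $2^J\ge4Nb_2^{(8\nu\ell+1)^d}$, and put $H=(J+1)^2$. We show that, for $s\ge1$,
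$$M_s(S)\le12\,M^{1-1/H},\qquad M:=M_{s+\ell}(S''). \tag{3.5}$$

Order $S$ and fix $j\ge0$. Expand $\mathrm{id}=\prod_{u\in S}(\tau_u+\partial_u)$ as a sum over the set of sites carrying $\partial$. Group the terms by the greedy separated subset $U$ of this set, stopped after $j$ points. Given $U$, a site outside $U$ is unconstrained if it is within $4\nu\ell$ of an earlier point of $U$, or if $|U|=j$ and it follows all points of $U$. Every other site carries $\tau$. Summing over the unconstrained sites gives
$$\mathrm{id}=\sum_{|U|\le j}\partial_U\tau_{Z(U)},\qquad Z(U)\subset S\setminus U,$$
with $S\setminus Z(U)\subset U^{+4\nu\ell}$ when $|U|<j$.

Apply this to a state $\omega$ agreeing with $\rho_s$ off $S$. By (3.4), the terms with $|U|=j$ contribute at most $(N\varepsilon_\ell)^jM\le2^{-j}M$. A term with $|U|<j$ is a signed sum of $2^{|U|}$ states, each at most $q^{2|U|(8\nu\ell+1)^d}\tau_S\rho_s$. Therefore
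$$\operatorname{Tr}(\hat F\omega)\le2^{Jj}\operatorname{Tr}(\hat F\tau_S\rho_s)+2^{-j}M .$$

Next expand $\tau_S=\prod_{u\in S}(\mathrm{id}-\partial_u)$ in the same way, stopping after $j'$ points. The terms are now $\pm\partial_U\tau_{Z}$, with $Z\subset U^{+4\nu\ell}$ when $|U|<j'$. Using (3.4) and $\tau_Z\rho_s\le b_1^{|Z|}\rho_s$, we obtain
$$\operatorname{Tr}(\hat F\tau_S\rho_s)\le2^{Jj'}+2^{-j'}M .$$

Take $j'=(J+1)j$. Since $F_s\le2\hat F$ by (3.3), these bounds give
$$M_s(S)\le2^{1-j}\big(2^{Hj}+2M\big).$$
The choice $j=\lfloor H^{-1}\log_2M\rfloor$ yields (3.5).

*Step 4: iteration.* Put $m=\lceil H\log N\rceil$ and $s_0=t-m\ell$. For large $t$ we have $s_0\ge t/2$. Start from $S_0=B(v,3\nu s_0)$, apply (3.5) $m$ times, and use (3.1) at time $t$. This gives
$$\log M_{s_0}(S_0)\le H\log12+(1-1/H)^mN\log b_2=O(\log^{2d}t).$$

Finally, apply Step 2 to the interval $[0,s_0]$ with $S=U=\{v\}$. Lemma 2.1 gives $\operatorname{Tr}(F_0\tau_v\rho)\le b_1$. So (3.3) and (3.4) yield
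$$|\operatorname{Tr}(F_0\partial_v\rho)|\le\varepsilon_{s_0}M_{s_0}(S_0)+Ne^{-s_0}(1+b_1).$$
The right-hand side is exponentially small in $t$. ∎

## 4. From Harnack inequality to logarithmic Sobolev inequality

Write $\|x\|_\sigma^2=\operatorname{Tr}(\sigma x^*x)$, and define
$$\mathcal D(x)=\sum_{v\in V}\min\{\|x-y\|_\sigma^2:y\text{ acts trivially on }v\}.$$

**Theorem 4.1.** *Assume (1.1) and local forgetting. There is $C$ such that $D(x\sigma x^*\|\sigma)\le C\,\mathcal D(x)$ whenever $\|x\|_\sigma=1$.*

### 4.1. A dilation of the semigroup

Let $T$ be a large integer, to be fixed below. Put $w=(d+6)\nu T$ and $r=2(d+1)w$. For $i=0,\dots,d$, let *grid $i$* be the partition of $\mathbb Z^d$ into cubes of side $r$, shifted by $2iw(1,\dots,1)$. A ball of radius $w$ is cut in each coordinate by only one grid. So it lies inside a cube of at least one of the $d+1$ grids.

For a cube $Q$, let $Q^{-s}$ be the set of sites whose $s$-ball in $\mathbb Z^d$ lies in $Q$. Put $W_Q=Q^{-2\nu T}$, and call $K_Q=Q^{-6\nu T}$ the *core*.

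Start from the maximally mixed state and run the dynamics for $n\ge1$ *rounds*, obtaining a state $\sigma_n$. Each round has $d+1$ *stages* of length $T$, and stage $i$ uses grid $i$. A *cell* is a stage together with a cube of its grid. A mark belongs to the cell containing its time and the lexicographically first site of its support. During a stage, the marks of other cells therefore avoid $Q^{-\nu T}$.

Inner and outer marks of a cell are taken with respect to $W_Q$. The cell is *regular* if no fast chain of outer marks starts from $W_Q$. In that case the channel $\Lambda$ of (2.3) acts inside $Q^{-\nu T}$.

Put $\delta=e^{-\gamma T/2}$. Applying Theorem 3.3 at each site of the core gives, for large $T$,
$$(1-\delta/2)\Lambda\le\Lambda\tau_{K_Q}\le(1+\delta/2)\Lambda .$$
Hence there is a channel $\Lambda'$ such that
$$\Lambda=(1-\delta)\Lambda\tau_{K_Q}+\delta\Lambda',\qquad\tfrac12\Lambda\le\Lambda'\le2\Lambda. \tag{4.1}$$

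Give each cell an independent *flag*, equal to $1$ with probability $\delta$ and to $0$ otherwise. Modify the circuit as follows.

- An irregular cell runs its marks.
- A regular cell with flag $0$ applies $\tau_v$ to each core site at the start of the stage, and then runs its marks.
- A regular cell with flag $1$ omits its inner marks and its cone, and applies $\Lambda'$ at the end of the stage.

By (4.1), *averaging over the flag and the inner marks of a cell restores the original circuit, averaged over these inner marks.* In particular, the mean output is still $\sigma_n$.

We now make every gate unitary. Each $\tau_v$ is a swap with a maximally mixed ancilla. Every other gate $\Gamma$ acts on a set $O$ of at most $r^d$ sites and satisfies $\Gamma\ge a\tau_O$, for some $a=a(T)\in(0,1)$. For $\Lambda'$, this follows from (4.1) and (2.2), applied on the event that each $A\subset W_Q$ has a mark.

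Write $\Gamma=(1-a)\Gamma_0+a\tau_O$. Take two registers of dimension $q^{2r^d}$. The first is used for a unitary dilation of $\Gamma_0$ from the state $|0\rangle$. The second then controls a Weyl operator on $O$, with label $0$ for the identity and with all Weyl operators occurring equally often. The state
$$(1-a)|0,0\rangle\langle0,0|+a\,q^{-4r^d}1$$
of these registers implements $\Gamma$. It is faithful and does not depend on the gate.

Each cell $c$ thus carries a classical variable $\zeta_c$, consisting of its marks and its flag. It also carries its own ancillas: one for each core site, one for $\Lambda'$, and a sequence used by its marks in order. At most
$$n_c=r^d+1+\#\{\text{marks of }c\}$$
of them are in use. We regard the initial qudits, grouped by the cubes of grid $0$, as the ancillas of further cells forming round $0$.

Let $\vartheta$ be the product state of all ancillas, and let $U(\zeta)$ be the unitary circuit. For an operator $x$ on the output, put $\hat x=U(\zeta)^*xU(\zeta)$. Write
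$$\|y\|_\zeta^2=\vartheta\big(y(\zeta)^*y(\zeta)\big),\qquad\|y\|^2=\mathbb E\|y\|_\zeta^2 .$$
Then $\|\hat x\|=\|x\|_{\sigma_n}$.

Let $E_c$ average over $\zeta_c$ and the ancillas of $c$. These maps are commuting orthogonal projections. The *influence* of $c$ is $I_c=\|\hat x-E_c\hat x\|^2$. For a set $\mathcal N$ of cells, $E_{\mathcal N}=\prod_{c\in\mathcal N}E_c$ satisfies
$$\|\hat x-E_{\mathcal N}\hat x\|^2\le\sum_{c\in\mathcal N}I_c. \tag{4.2}$$

### 4.2. Decay of influences

Fix a set $\mathcal N$ of cells and the classical variables outside it. Let $g\ge0$ be a function of the classical variables in $\mathcal N$. Define a completely positive map $\Gamma_g$ from the ancillas outside $\mathcal N$ to the output: prepare the ancillas of $\mathcal N$, run $U$, discard everything but the output, and average with weight $g$.

**Lemma 4.2.** *Suppose $\Gamma_g\le\eta\Gamma_1$ for all values of the outside variables, and let $z=E_{\mathcal N}\hat x$. Then $\mathbb E\big[g\|\hat x-z\|_\zeta^2\big]\le\eta\|\hat x-z\|^2$.*

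*Proof.* We have $|\hat x-z|^2=|xU-Uz|^2$. Here $x$ acts only on the output, and $z$ only on the input of $\Gamma_g$. Given the outside variables, the weighted expectation therefore equals
$$\sum_K\|(xK-Kz)\vartheta_{\rm out}^{1/2}\|_2^2 .$$
The sum, or integral, runs over Kraus operators of $\Gamma_g$, and $\vartheta_{\rm out}$ is the state of the outside ancillas. This is a positive linear functional of the Choi matrix of $\Gamma_g$. ∎

For a cell $c$ with cube $Q$, consider the cells in the same round or the next. Let $\mathcal N(c)$ and $\mathcal N'(c)$ consist of those whose cubes are within distance $2r$ and $4r$ of $Q$, respectively. Their sizes are bounded in terms of $d$ alone, as is the number of sets $\mathcal N'(c)$ containing a given cell.

Put $z_c=E_{\mathcal N'(c)}\hat x$ and $f(\zeta)=\|\hat x\|_\zeta^2$. Let $G_c$ be the event that the cells of $\mathcal N(c)\setminus\{c\}$ all have flag $0$ and that their marks contain no fast chain in any stage.

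**Lemma 4.3.** *There are constants $C_T$ and $\delta_T$, with $\delta_T\to0$ as $T\to\infty$, such that*

(i) $\mathbb E\big[\mathbf 1_{G_c^c}\|\hat x-z_c\|_\zeta^2\big]\le\delta_T\|\hat x-z_c\|^2$;

(ii) $\mathbb E\big[n_c\|\hat x-z_c\|_\zeta^2\big]\le C_T\|\hat x-z_c\|^2$;

(iii) $f\le C_T^{n_c}\,\mathbb E_cf$, *where $\mathbb E_c$ averages over $\zeta_c$.*

*Proof.* We use Lemma 4.2 with $\mathcal N=\mathcal N'(c)$. Any gate that shares a stage and a site with a mark of $\mathcal N(c)$ belongs to $\mathcal N'(c)$. Its ancilla is therefore averaged, as Lemma 2.1 requires.

(i) By (4.1), the event that a given flag equals $1$ has $\Gamma_g\le2\delta\,\Gamma_1$. For fast chains we follow the proof of Lemma 2.2, and must remove inserted marks at cost $b_1$ each.

First fix the outer marks and the flags, and remove the inserted inner marks. In a regular cell with flag $1$ they have no effect, and otherwise Lemma 2.1 applies. Then average over the flags and the inner marks, which restores the original circuit on $\mathcal N'(c)$. Now Lemma 2.1 removes the inserted outer marks. We obtain $\delta_T=C(d)(\delta+r^de^{-T})$.

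(ii) and (iii). Fix all classical variables. If $c$ applies $\Lambda'$, bound it by $2\Lambda$. In every case, $c$ is then described by at most $n_c$ prescribed gates $\Phi_A$ or $\tau_v$, possibly together with Poisson inner marks.

Superpose Poisson marks on those sets of the cell that do not already carry them. This costs a factor depending only on $T$, because with probability bounded below no mark is added. Lemma 2.1 then removes the prescribed gates.

So the circuit with given $\zeta_c$ is at most $C_T^{n_c}$ times its average over $\zeta_c$, which proves (iii). It also gives $\Gamma_{n_c}\le\mathbb E[n_cC_T^{n_c}]\,\Gamma_1$. This proves (ii), since Poisson variables have all exponential moments. ∎

Let $S_c$ be the set of sites within distance $(d+2)\nu T$ of the cube of $c$.

**Lemma 4.4.** *If $T$ is large enough, then*
$$\sum_cI_c\le2\sum_{c\text{ in round }n}\|x-\tau_{S_c}x\|_{\sigma_n}^2 .$$

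*Proof.* Put $x_c=\tau_{S_c}x$ if $c$ is in round $n$, and $x_c=x$ otherwise. We claim that on $G_c$, the operator $\hat x_c$ depends neither on $\zeta_c$ nor on the ancillas of $c$.

On $G_c$, the following holds near the cube $Q$ of $c$, in each later stage of this round and the next. If an operator acts trivially on $Z^{+\nu T}$ at the end of the stage, then its pull-back to the start of the stage acts trivially on $Z$.

We first check that the pull-back of $x_c$ to the end of the round of $c$ acts trivially on $S_c$. In round $n$ this holds by definition. Otherwise, let $u\in S_c$. In some stage of the next round, the $w$-ball around $u$ lies inside a cube. The corresponding cell is regular and has flag $0$, so its core is swapped out at the start of that stage. At that moment the pull-back acts trivially on the core, which contains $B(u,d\nu T)$. At most $d$ stages earlier, at the start of the round, it therefore acts trivially on $u$.

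It follows that at the end of the stage of $c$, the pull-back acts trivially on all sites within $2\nu T$ of $Q$. The gates of $c$ act within distance $R$ of $Q$. The marks of other cells that lie on chains from this region stay within $2\nu T$ of $Q$, and they form a set that does not depend on $c$. All these gates can be moved to the end of the stage, where they cancel. This proves the claim.

The event $G_c$ does not involve $\zeta_c$. Hence $\mathbf 1_{G_c}\hat x_c+\mathbf 1_{G_c^c}z_c$ is fixed by $E_c$. By Lemma 4.3(i) and (4.2),
$$I_c\le\|x-x_c\|_{\sigma_n}^2+\delta_T\sum_{c'\in\mathcal N'(c)}I_{c'} .$$
Sum over $c$, and choose $T$ so large that the last terms add up to at most $\frac12\sum_cI_c$. ∎

### 4.3. Proof of Theorem 4.1

Fix $T$ as in Lemma 4.4, and normalize $\|x\|_{\sigma_n}=1$. Consider the channel that applies $U(\zeta)$ and discards $\zeta$ and the ancillas. It maps the classical-quantum states $\hat x\vartheta\hat x^*$ and $\vartheta$ to $x\sigma_nx^*$ and $\sigma_n$. By data processing,
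$$D(x\sigma_nx^*\|\sigma_n)\le\mathbb E[f\log f]+\mathbb E\big[f\,D(\hat x\vartheta\hat x^*/f\,\|\,\vartheta)\big],$$
where for each $\zeta$ only the finitely many ancillas in use are kept.

Since $z_c$ acts trivially on the ancillas of $c$, Lemma 2.3 bounds the second term by
$$C\sum_c\mathbb E\big[n_c\|\hat x-z_c\|_\zeta^2\big]. \tag{4.3}$$

For the first term we use the tensorization of classical entropy and the elementary inequality
$$u\log u-u+1\le(2+\log_+u)(\sqrt u-1)^2 .$$
Together with Lemma 4.3(iii), they give
$$\mathbb E[f\log f]\le C\sum_c\mathbb E\Big[n_c\big(\sqrt f-\sqrt{\mathbb E_cf}\big)^2\Big].$$
The number $\|z_c\|_\zeta$ does not depend on $\zeta_c$. It differs from $\sqrt f$ by at most $\|\hat x-z_c\|_\zeta$, and from $\sqrt{\mathbb E_cf}$ by at most $(\mathbb E_c\|\hat x-z_c\|_\zeta^2)^{1/2}$. So the first term is also bounded by (4.3), with a larger $C$.

Now apply Lemma 4.3(ii), (4.2) and Lemma 4.4, and let $n\to\infty$. We obtain
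$$D(x\sigma x^*\|\sigma)\le C\sum_S\|x-\tau_Sx\|_\sigma^2 .$$
The sets $S$ in this sum have bounded size, and each site lies in boundedly many of them.

By Lemma 2.1, $q^{-2|S|}\sigma\le\tau_S\sigma\le b_1^{|S|}\sigma$. For the norm $\|\cdot\|_{\tau_S\sigma}$, the maps $\tau_v$ with $v\in S$ are commuting orthogonal projections. Hence
$$\|x-\tau_Sx\|_\sigma^2\le b_2^{|S|}\sum_{v\in S}\min\{\|x-y\|_\sigma^2:y\text{ acts trivially on }v\}.$$
Summing over $S$ proves the theorem. ∎

## 5. From logarithmic Sobolev inequality to entropy contraction

We use the variational formula of Pusz–Woronowicz and Kosaki [25]. Its remainder terms were exploited in [26] and [14].

*Proof of Theorem 1.1.* By Proposition 3.2, Theorem 4.1 applies. By continuity we may assume that $\rho$ is faithful. Write $\rho=\sum_ir_i|i\rangle\langle i|$ and $\sigma=\sum_js_j|\tilde j\rangle\langle\tilde j|$. For $u>0$, the functional
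$$\mathcal F_u(y)=\operatorname{Tr}\rho(1-y)(1-y)^*+u\|y\|_\sigma^2$$
is minimized at the solution of $\rho x_u+ux_u\sigma=\rho$, namely
$$x_u=\sum_{i,j}\frac{r_i}{r_i+us_j}\,|i\rangle\langle i|\tilde j\rangle\langle\tilde j| .$$
Completing the square gives
$$\mathcal F_u(y)-\mathcal F_u(x_u)\ge u\|y-x_u\|_\sigma^2 .$$
Substituting $x_u$ and integrating gives
$$D(\rho\|\sigma)=\int_0^\infty\Big(\frac u{1+u}-\min_y\mathcal F_u(y)\Big)\frac{du}u .$$
The same formula, with $y$ restricted to act trivially on $v$, computes $D(\rho_{v^c}\|\sigma_{v^c})$. Therefore
$$\sum_v\big[D(\rho\|\sigma)-D(\rho_{v^c}\|\sigma_{v^c})\big]\ge\int_0^\infty\mathcal D(x_u)\,du. \tag{5.1}$$

Next we observe that
$$\rho=\int_0^\infty x_u\sigma x_u^*\,du .$$
Indeed, the $(i,i')$ entry of the integral is
$$\sum_j\langle i|\tilde j\rangle\langle\tilde j|i'\rangle\int_0^\infty\frac{r_ir_{i'}\,s_j\,du}{(r_i+us_j)(r_{i'}+us_j)} .$$
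The inner integral does not depend on $j$, so the sum vanishes unless $i=i'$. In that case it equals $r_i$.

Thus $\rho$ is a mixture of the states $x_u\sigma x_u^*/\|x_u\|_\sigma^2$. Convexity and Theorem 4.1 give $D(\rho\|\sigma)\le C\int_0^\infty\mathcal D(x_u)\,du$. Together with (5.1), this proves (i).

For (ii), use $\mathcal P\sigma=\sigma$, the decomposition of $\Phi_A$ given by (1.1), joint convexity and data processing:
$$D(\mathcal P\rho\|\sigma)\le D(\rho\|\sigma)-\frac p{|\mathcal E|}\sum_A\big[D(\rho\|\sigma)-D(\rho_{A^c}\|\sigma_{A^c})\big].$$
The bracket for $A$ dominates the bracket in (i) for each $v\in A$. So (ii) follows from (i), after multiplying $\alpha$ by $p(R+1)^{-d}$.

Finally, $e^{t\mathcal L}$ is the mixture of the powers $\mathcal P^k$ with $k$ Poisson of mean $t|\mathcal E|$. So (iii) follows from (ii) and convexity. ∎

## 6. Examples and applications

### 6.1. Driven dissipative spin systems

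Let $\mathcal L_A$ be any Lindbladian on $A$, and let $\epsilon>0$. Its Choi matrix is positive on the orthogonal complement of the maximally entangled vector. By a Schur complement argument,
$$\Phi_A=\mathrm{id}+\mu^{-1}\big(\mathcal L_A+\epsilon(\tau_A-\mathrm{id})\big)$$
is a channel satisfying (1.1) with $p=\epsilon/(2\mu)$, once $\mu$ is large in terms of $\epsilon$, $q$, $|A|$ and $\|\mathcal L_A\|_\diamond$. Theorem 1.1 therefore applies to every finite-range Lindbladian of bounded strength and positive complete curvature, after adding such noise of any fixed strength.

To verify (1.2), it suffices to show $\operatorname{Tr}(x\mathcal LX)\le-\kappa$ whenever $L(x)=L_v(x)=1$ and $X$ is a maximizer for $L_v(x)$. Terms not touching $v$, and the added noise, contribute at most zero. A term $\mathcal L_A$ with $A\ni v$ contributes at most $2|A|\|\mathcal L_A\|_\diamond$.

For example, let $q=2$. At rate one, measure the neighbours of each site $u$ in the computational basis, and reset $u$ to a bit whose law depends on the outcomes. Let $c_{uv}$ be the largest change of this law, in total variation, caused by flipping $v$.

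The update at $v$ annihilates $X$ and so contributes $-1$. An update at $u$ that reads $v$ maps $X$ to the sum of two operators. One has vanishing $\operatorname{Tr}_v$ and trace norm at most $1$, and the other has vanishing $\operatorname{Tr}_u$ and trace norm at most $c_{uv}$. This update therefore contributes at most $c_{uv}$.

After adding arbitrary local terms $\mathcal L_A$, such as non-commuting Hamiltonians, we get
$$\kappa\ge1-\max_v\sum_uc_{uv}-2\max_v\sum_{A\ni v}|A|\,\|\mathcal L_A\|_\diamond .$$
Whenever the right-hand side is bounded below by a positive constant, the noisy dynamics has size-independent entropy decay. The updates need not come from a Gibbs measure, and the stationary state need not be known.

### 6.2. Resets and arbitrary gates

Suppose each $\Phi_{\{v\}}$ is a replacement channel. Suppose the other gates are $(1-\theta)\mathrm{id}+\theta\Gamma_A$, where the $\Gamma_A$ are arbitrary channels satisfying (1.1).

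Consider the contact process in which a site heals when it is replaced, and all of $A$ becomes infected when $\Gamma_A$ acts on an infected site. Given the gates that act, $\mathcal C\partial_v=0$ if the infection started at $v$ dies out before coming within distance $R$ of $V\setminus W$.

So the dynamics forgets locally whenever the lifetime and the range of this process have uniform exponential tails. The conclusions of Theorem 1.1 then hold, whatever the gates are.

### 6.3. The role of the noise

Take a path of $n$ qubits. Let $\Phi_{\{v\}}$ reset $v$ to $|0\rangle$. On each edge, with a small fixed probability $\theta$, measure both qubits and replace both bits by their maximum. Mix every gate with $\tau_A$ with weight $p$. By Section 6.1, $\kappa\ge\frac12$ for all $n$ and all small $p$.

Fix $n$ and let $p\to0$. The stationary probability of $1\cdots1$ is at least $c_np$, and the probability of containing any $1$ is at most $C_np$. Start from $\rho=|1\cdots1\rangle\langle1\cdots1|$. Then $D(\rho\|\sigma)\le\log(1/p)+O_n(1)$.

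At time $t=\log n$, some $1$ remains with probability at least $1-e^{-1}-o(1)$. Hence
$$D(e^{t\mathcal L}\rho\|\sigma)\ge\big(1-e^{-1}-o(1)\big)\log(1/p).$$
For small $p$, the best constant in Theorem 1.1(iii) is therefore at most $1/\log n$. Curvature and locality alone do not determine a rate of entropy decay.

## References

1. Y. Ollivier, Ricci curvature of Markov chains on metric spaces, *J. Funct. Anal.* 256 (2009).
2. R. Eldan, J. R. Lee, J. Lehec, Transport-entropy inequalities and curvature in discrete-space Markov chains, in *A Journey Through Discrete Mathematics*, Springer, 2017.
3. F. Münch, Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality, arXiv:2309.06493.
4. P. Caputo, F. Münch, J. Salez, Entropy and curvature: beyond the Peres–Tetali conjecture, *Trans. Amer. Math. Soc.* 378 (2025).
5. A. Blanca, P. Caputo, Z. Chen, D. Parisi, D. Štefankovič, E. Vigoda, On mixing of Markov chains: coupling, spectral independence, and entropy factorization, *Electron. J. Probab.* 27 (2022).
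6. K. Liu, From coupling to spectral independence and blackbox comparison with the down-up walk, *RANDOM* 2021.
7. D. Stroock, B. Zegarliński, The logarithmic Sobolev inequality for discrete spin systems on a lattice, *Comm. Math. Phys.* 149 (1992).
8. L. Gao, C. Rouzé, Ricci curvature of quantum channels on non-commutative transportation metric spaces, arXiv, August 2021.
9. A. W. Majewski, B. Zegarliński, Quantum stochastic dynamics I, *Math. Phys. Electron. J.* 1 (1995).
10. G. De Palma, C. Rouzé, Quantum concentration inequalities, arXiv:2106.15819.
11. A. Bakshi, A. Liu, A. Moitra, E. Tang, A Dobrushin condition for quantum Markov chains: rapid mixing and conditional mutual information at high temperature, arXiv, 2025.
12. H. Chen, Z. Ding, J. Lu, Size-independent logarithmic Sobolev inequalities for quantum Gibbs samplers, arXiv:2610.31571.
13. L. Gao, J. Guo, S. Wang, Complete modified logarithmic Sobolev inequalities for one-dimensional quantum spin chain, arXiv:2610.28600.
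14. L. Gao, J. Guo, Tight entropy contraction beyond detailed balance, arXiv:2609.24953.
15. L. Gao, L. Wang, Quantum entropy contraction and factorization from hypercontractivity, arXiv:2609.20753.
16. G. De Palma, M. Marvian, D. Trevisan, S. Lloyd, The quantum Wasserstein distance of order 1, *IEEE Trans. Inf. Theory* 67 (2021).
17. R. Krauthgamer, J. R. Lee, The intrinsic dimensionality of graphs, *Combinatorica* 27 (2007).
18. K. S. Alexander, On weak mixing in lattice models, *Probab. Theory Related Fields* 110 (1998).
19. E. Lubetzky, A. Sly, Information percolation and cutoff for the stochastic Ising model, *J. Amer. Math. Soc.* 29 (2016).
20. G. Wittstock, Ein operatorwertiger Hahn–Banach Satz, *J. Funct. Anal.* 40 (1981).
21. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
22. K. Temme, F. Pastawski, M. J. Kastoryano, Hypercontractivity of quasi-free quantum semigroups, *J. Phys. A* 47 (2014).
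23. S. Beigi, N. Datta, C. Rouzé, Quantum reverse hypercontractivity: its tensorization and application to strong converses, *Comm. Math. Phys.* 376 (2020).
24. M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr, M. Tomamichel, On quantum Rényi entropies: a new generalization and some properties, *J. Math. Phys.* 54 (2013).
25. H. Kosaki, Relative entropy of states: a variational expression, *J. Operator Theory* 16 (1986).
26. A. Lesniewski, M. B. Ruskai, Monotone Riemannian metrics and relative entropy on noncommutative probability spaces, *J. Math. Phys.* 40 (1999).
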